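# On the Capacity of Multi-cell Uplink NOMA Systems with Many Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analyses of multi-cell uplink non-orthogonal multiple access (NOMA) usually treat inter-cell interference (ICI) as noise. Whether any other scheme does better is an interference-channel problem, and such problems are rarely solved exactly. We solve it in the many-user limit, for fast Rayleigh fading known only at the base stations and for users with bounded peak-to-average power ratio. For two cells with arbitrary path gains, the limiting capacity region is exactly the Han–Kobayashi region with Gaussian inputs and time sharing. Rate splitting remains optimal for any number of cells if each user is heard by at most two base stations. Without frame synchronism, we obtain the capacity region for any number of cells and arbitrary path gains. In balanced networks operating at peak power, treating ICI as noise achieves the sum capacity whenever INR(1+INR) ≤ SNR, and this threshold is sharp for two cells. The converse rests on a decoupling formula that holds for arbitrary codebooks, uniformly in the blocklength.

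## I. Introduction

In uplink NOMA, all the users of a cell transmit on the same resource and the base station (BS) separates them by decoding. Wei *et al.* [1] evaluated its ergodic sum-rate in Rayleigh fading when many users share a fixed power budget, and compared it with orthogonal multiple access (OMA). They extended the comparison to multi-cell networks by treating ICI as noise, and found that the gain of NOMA shrinks and saturates. However, a BS could also decode part of its interference, and the users could design their codes to interfere less. Deciding what multi-cell NOMA can ultimately deliver requires a converse over all such schemes.

Converses of this kind are scarce. For the two-user Gaussian interference channel, the Han–Kobayashi (HK) scheme [2], [3] is optimal in strong interference [2], [4] and is within one bit of capacity in general [5]. Treating interference as noise is sum-rate optimal when the interference is very weak [6]–[8]. For some discrete channels the HK scheme is strictly suboptimal [9]. For cellular uplinks, the available results include achievable rates [10], constant-gap approximations [11], and generalized degrees of freedom (GDoF) [12]. Fast-fading interference channels have likewise been characterized to within a constant gap [13].

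A separate line of work shows that many randomly mixed users decouple into scalar Gaussian channels. The formula was predicted in [14], [15] and proved in [16], [17]. These proofs keep each user's input dimension fixed as the number of users grows. A capacity converse needs the opposite order of limits, since the blocklength grows first and the codebooks are arbitrary.

Table I places this paper among those results.

**Table I. Comparison with earlier work**

| Work | Setting | Result |
|---|---|---|
| [1], [10] | Multi-cell uplink, many users | Rates of specific schemes |
| [2], [4], [6]–[8] | Two users | Exact, in special regimes |
| [5], [11]–[13] | Two users or cellular uplinks | Constant gap or GDoF |
| [14]–[17] | One receiver | Decoupling, fixed input dimension |
| This paper | Multi-cell uplink, many users | Decoupling at every blocklength; exact regions |

Our findings are as follows.

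- For arbitrary independent codebooks, the mutual information at a BS is determined by single-user Gaussian channels. The error per symbol vanishes with the number of users, uniformly in the blocklength (Theorem 1).
- If each user is heard by at most two BSs, HK rate splitting achieves the limiting capacity region (Theorem 2). This covers two cells in every interference regime.
- Without frame synchronism, layered rate splitting achieves the limiting capacity region of every network (Theorem 2).
- In balanced networks, the multi-cell NOMA rate used in [1] is the sum capacity under an explicit condition (Corollary 1).

To the best of our knowledge, no exact capacity region covering all interference regimes was previously known for a cellular uplink with Gaussian noise and non-cooperating BSs.

Rates are in nats. We write $\mathcal{CN}$ for the circularly symmetric Gaussian law, $\langle\cdot,\cdot\rangle$ for the inner product, and $\|\cdot\|_F$ for the Frobenius norm. Inequalities between vectors are coordinatewise.

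## II. System Model

### A. Network Model

There are $L$ BSs with $M$ antennas each, and $G$ groups $\mathcal K_1,\dots,\mathcal K_G$ of $K$ single-antenna users. Group $i$ is served by BS $b(i)$ and has path gain $g_{li}\ge0$ to BS $l$. A cell may contain several groups, which models near and far users. The BSs do not cooperate.

### B. Signal and Channel Model

At time $t=1,\dots,n$, BS $l$ receives

$$\mathbf y_{l,t}=\sum_{i=1}^G\sqrt{g_{li}}\sum_{k\in\mathcal K_i}\mathbf h_{lk,t}X_{k,t}+\mathbf z_{l,t}.\tag{1}$$

All fading and noise vectors are independent $\mathcal{CN}(\mathbf 0,\mathbf I_M)$. Each BS knows all of its incoming fading vectors, and the users know none. Every codeword of a user in group $i$ satisfies

$$\frac1n\sum_t|X_{k,t}|^2\le\frac{P_i}{K},\qquad |X_{k,t}|^2\le\frac{A_i}{K},\tag{2}$$

where $P_i\le A_i<\infty$ are arbitrary constants.

The peak constraint allows power control, frequency reuse, and any fixed number of orthogonal sub-bands. It excludes schemes in which one user occupies a resource at $K$ times its average power.

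### C. Capacity Regions

The users have independent uniform messages, and each BS must decode those of its own users with vanishing error probability as $n\to\infty$. Let $R_i$ be the sum-rate of group $i$, and let $\mathcal C_K$ be the closure of the set of achievable $(R_1,\dots,R_G)$.

We also consider users without a common frame clock, in the spirit of [18]. Each codeword is then cyclically shifted by an independent uniform offset, known to the BSs but not to the users. The resulting region is $\mathcal C_K^{\rm as}$. In both models, $K\to\infty$ after $n\to\infty$.

## III. Ergodic Sum-rate of NOMA with Arbitrary Codebooks

### A. Single-user Information Functions

For a bounded random vector $X\in\mathbb C^n$ and $\mathbf s\in[0,\infty)^n$, define

$$F_X(\mathbf s)=I\big(X;(\sqrt{s_t}X_t+N_t)_{t\le n}\big),$$

where the $N_t$ are independent $\mathcal{CN}(0,1)$. We use two known facts.

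- **(F1)** $\partial F_X/\partial s_t$ is the minimum mean-square error of $X_t$ given all the outputs [19], [20]. It is nonincreasing in every coordinate of $\mathbf s$, so $F_X$ is submodular.
- **(F2)** $F_X$ is jointly concave [20]. For real inputs, its Hessian has entries $-\frac12\mathrm E[\mathrm{Cov}(X_t,X_{t'}\mid\text{outputs})^2]$, and a complex coordinate is two real ones with a common SNR.

Put $\phi(\eta)=\eta-1-\ln\eta$. For $v\ge0$,

$$\ln(1+v)=\min_{0<\eta\le1}\{\eta v+\phi(\eta)\},\tag{3}$$

and the minimum is attained at $\eta=1/(1+v)$.

### B. Decoupling at Every Blocklength

**Theorem 1.** For every $B$ and $M$ there is a sequence $\epsilon_K\to0$ with the following property. Let $n$ be arbitrary, and let $u_1,\dots,u_K\in\mathbb C^n$ be independent with $|u_{k,t}|^2\le B/K$. Let $\mathbf y_t=\sum_k\mathbf h_{k,t}u_{k,t}+\mathbf z_t$, with fading and noise as in (1). Then

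$$\left|I(u;\mathbf y\mid\mathbf h)-\min_{\boldsymbol\eta\in(0,1]^n}\Big\{\sum_kF_{u_k}(M\boldsymbol\eta)+M\sum_t\phi(\eta_t)\Big\}\right|\le n\epsilon_K.\tag{4}$$

*Proof:* See Appendix A.

**Remark 1.** The expression in (4) is a vector version of the formula of [14]–[17]. The new point is that $\epsilon_K$ depends on neither $n$ nor the codebooks. The main difficulty is that a separate posterior variance must concentrate at each of the $n$ times, with $n\gg K$. Lemma 3 proves this by letting the receiver simulate a slightly noisier network with some users resampled.

## IV. Capacity of Multi-cell Systems

### A. Inner and Outer Regions

A *profile* for $(R_1,\dots,R_G)$ consists of a finitely valued time-sharing variable $Q$ and, for each group $i$ and each $c\in\{0,\dots,L\}$, a number $r_{ci}$ and a function $m_{ci}(Q)$. They must satisfy

$$0=r_{0i}\le r_{ci}\le r_{b(i)i}=R_i,\qquad 0=m_{b(i)i}\le m_{ci}\le m_{0i}\le A_i,\qquad \mathrm E\,m_{0i}\le P_i.\tag{5}$$

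Here $m_{0i}$ is the transmit power of group $i$. BS $l$ decodes rate $r_{li}$ from that group and leaves power $m_{li}$ undecoded. We call $c$ a *cut*.

For a BS $l$ and a vector of cuts $(c_1,\dots,c_G)$, consider the inequality

$$\sum_i(r_{li}-r_{c_ii})\le M\,\mathrm E\ln\frac{1+\sum_ig_{li}m_{c_ii}}{1+\sum_ig_{li}m_{li}}.\tag{6}$$

A profile is *nested* if, for each $i$, the cuts have a total order $\preceq_i$ along which $r_{ci}$ is nondecreasing and $m_{ci}$ is nonincreasing. The order must start at $0$ and end at $b(i)$. We define three regions.

- $\mathcal R_{\rm out}$ contains the rate vectors with a profile satisfying (6) for all $l$ and all cuts.
- $\mathcal R_{\rm in}$ contains those with a nested profile satisfying (6) for all $l$ and all cuts $c_i\preceq_i l$.
- $\mathcal R_{\rm in}^0$ is defined like $\mathcal R_{\rm in}$, with $Q$ constant.

Only finitely many expectations occur. By Carathéodory's theorem, the alphabet size of $Q$ can therefore be bounded in terms of $L$ and $G$, and all three regions are compact.

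### B. The Capacity Region

**Theorem 2.** The following hold as $K\to\infty$.

1. Every point of $\mathcal R_{\rm in}$ is a limit of points of $\mathcal C_K$. Every limit point of a sequence taken from the $\mathcal C_K$ lies in $\mathcal R_{\rm out}$.
2. If each group $i$ has $g_{li}>0$ for at most one $l\ne b(i)$, then $\mathcal C_K\to\mathcal R_{\rm in}$ in Hausdorff distance.
3. For arbitrary path gains, $\mathcal C_K^{\rm as}\to\mathcal R_{\rm in}^0$ in Hausdorff distance.

*Proof:* See Appendix B for the converse and Appendix C for achievability.

**Remark 2.** The converse replaces the concave information function of each group by one of its tangent planes. The slope becomes the HK private power, and the intercept becomes the common rate. The closest idea we know is that of Bustin and Shamai [21], who showed that superposition codes are optimal under a constraint on the mean-square error at an unintended receiver.

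**Remark 3.** By (6), each region for $M$ antennas is $M$ times its single-antenna version. Hence the $M$-fold scaling found in [1] holds for the whole multi-cell capacity region in cases 2 and 3.

### C. Two-cell Systems

Take two cells with one group each, and let $g_{11}=g_{22}=1$ and $g_{12}=a$. Write $p_i=m_{0i}$, and let $(r_i,m_i)$ be the cut of group $i$ at the other BS. Put

$$C(x)=M\,\mathrm E\ln\Big(1+\frac{x}{1+am_2}\Big),\qquad w=a(p_2-m_2).$$

The constraints at BS 1 are

$$\begin{gathered}R_1-r_1\le C(m_1),\qquad R_1\le C(p_1),\qquad r_2\le C(w),\\ R_1-r_1+r_2\le C(m_1+w),\qquad R_1+r_2\le C(p_1+w),\end{gathered}\tag{7}$$

and those at BS 2 are symmetric.

Apart from $r_2\le C(w)$, these are the HK constraints in superposition form [3], evaluated for Gaussian inputs. The extra constraint does not change the region: if it fails, the choice $m_2=p_2$, $r_2=0$ supports the same rates. The limiting capacity region is therefore exactly the Gaussian HK region, with time-shared powers capped by $A_i$, for all cross gains.

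### D. When Treating ICI as Noise Is Optimal

Suppose that group $l$ is the only group of cell $l$, and that $P_l=A_l=1$. Call the network *balanced* if, for every $l$,

$$g_{ll}=\mathsf S,\qquad \sum_{i\ne l}g_{li}=\sum_{j\ne l}g_{jl}=\mathsf I>0.$$

Translation-invariant layouts on a torus are examples.

**Corollary 1.** If a balanced network satisfies $\mathsf I(1+\mathsf I)\le\mathsf S$, its sum capacity converges to

$$LM\ln\Big(1+\frac{\mathsf S}{1+\mathsf I}\Big),\tag{8}$$

with or without frame synchronism. For $L=2$ and $\mathsf I(1+\mathsf I)>\mathsf S$, the limit is strictly larger than (8).

*Proof:* The choice $r_{li}=0$, $m_{li}=1$ for $l\neq i$ achieves (8).

For the converse, apply (6) at BS $l$, with cut $j\neq l$ for group $l$ and cut $0$ for all other groups. Using concavity of the logarithm,

$$R_l-r_{jl}+\sum_{i\ne l}r_{li}\le M\,\mathrm E\Big[\ln(1+\mathsf I+\mathsf Sm_{jl})-\sum_{i\ne l}\frac{g_{li}}{\mathsf I}\ln(1+\mathsf Im_{li})\Big].$$

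Multiply by $g_{jl}/\mathsf I$ and sum over all pairs $j\ne l$. Each $r_{jl}$ then has the nonnegative coefficient $1-g_{jl}/\mathsf I$ on the left, so

$$\sum_lR_l\le M\sum_{j\ne l}\frac{g_{jl}}{\mathsf I}\,\mathrm E\ln\frac{1+\mathsf I+\mathsf Sm_{jl}}{1+\mathsf Im_{jl}}.$$

If $\mathsf I(1+\mathsf I)\le\mathsf S$, the ratio is nondecreasing in $m_{jl}\le1$. The weights sum to $L$, which gives (8).

Now let $L=2$ and $\mathsf I(1+\mathsf I)>\mathsf S$. Give both groups $m=1-\delta$ and $r=M\lambda\delta$, where

$$\frac{\mathsf S}{(1+\mathsf I)(1+\mathsf S+\mathsf I)}<\lambda<\frac{\mathsf I}{1+\mathsf I}.$$

Expanding the five constraints at each BS to first order in $\delta$ shows that they admit a common rate above $M\ln(1+\mathsf S/(1+\mathsf I))$ for small $\delta$. ∎

**Remark 4.** For the symmetric two-user Gaussian channel under an average power constraint, the known optimality condition is $4\mathsf I(1+\mathsf I)^2\le\mathsf S$ [6]–[8]. It covers INR up to about $\mathsf S^{1/3}$. In the present model, exact optimality extends to about $\mathsf S^{1/2}$.

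## V. Conclusions and Future Work

With many peak-limited users and fast fading, a codebook affects a BS only through its single-user information function. This gives exact capacity regions for multi-cell uplinks, and it shows that no code improves on rate splitting in the cases covered by Theorem 2.

Three questions remain open.

- For synchronous users heard by three or more BSs, we have only the bounds $\mathcal R_{\rm in}$ and $\mathcal R_{\rm out}$, because the tangent planes need not be nested.
- The converse needs the peak constraint in (2). It does not cover one-user-per-resource OMA with a $K$-fold power boost, and it does not settle the two-user Gaussian interference channel.
- The proof gives no useful rate of convergence in $K$.

## Appendix

### A. Proof of Theorem 1

**1) Hybrid observations.** Fix $d\in\{1,2\}$ and $\Gamma\ge1$. Consider $K$ independent users with symbols $x_{k,t}\in\mathbb C^d$ and $\|x_{k,t}\|^2\le\Gamma/K$. Call the input *spherical* if equality always holds. Stack the symbols at time $t$ into $x_t\in\mathbb C^{dK}$, and define

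$$\mathbf y_t=\mathbf H_tx_t+\sigma\mathbf z_t,\qquad \tilde{\mathbf y}_t=\sqrt{M\eta_t}\,x_t+\mathbf n_t.$$

Here $1\le\sigma^2\le3$ and $\eta_t\in(0,1]$. The entries of $\mathbf H_t$, $\mathbf z_t$ and $\mathbf n_t$ are independent $\mathcal{CN}(0,1)$.

Let $O_t$ consist of $(\mathbf H_{t'},\mathbf y_{t'})$ for $t'<t$ and $\tilde{\mathbf y}_{t'}$ for $t'>t$. Exchanging one observation at a time gives

$$I(x;\mathbf y\mid\mathbf H)-\sum_kF_{x_k}(M\boldsymbol\eta)=\sum_t\big[I(x_t;\mathbf y_t\mid\mathbf H_t,O_t)-I(x_t;\tilde{\mathbf y}_t\mid O_t)\big].\tag{9}$$

For $d=2$, both coordinates in $F_{x_k}$ are observed at the same SNR. Let $\mathbf C_t$ be the covariance matrix of $x_t$ given $O_t$, and put $v_t=\operatorname{tr}\mathbf C_t$ and $\kappa_t=\|\mathbf C_t\|_F^2$.

The first lemma evaluates one term of (9). Part (c) is the projection limit theorem of Diaconis and Freedman [22], which plays a similar role in [16].

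**Lemma 1.** Let $x$ have any finite dimension, mean $\mu$ and covariance $\mathbf C$, with $\|x\|^2\le\Gamma$. Put $v=\operatorname{tr}\mathbf C$ and $\kappa=\|\mathbf C\|_F^2$.

- (a) $I(x;\mathbf Hx+\sigma\mathbf z\mid\mathbf H)\le M\ln(1+v/\sigma^2)$.
- (b) For $0\le s\le M$, $\;sv-2Me^{8M\Gamma}\sqrt\kappa\le I(x;\sqrt s\,x+\mathbf n)\le sv$.
- (c) If $\|x\|^2=\Gamma$ always, the gap in (a) is at most $\Delta(\kappa)$. The function $\Delta$ is bounded, depends only on $(\Gamma,M)$, and tends to $0$ as $\kappa\to0$.

*Proof:* Let $\bar x$ and $\bar x'$ be independent copies of $x-\mu$, so that $\mathrm E|\langle\bar x,\bar x'\rangle|^2=\kappa$. Part (a) follows from the Gaussian entropy bound and Jensen's inequality.

For (b), the mutual information equals $sv-D(P_{\sqrt s\bar x+\mathbf n}\|P_{\mathbf n})$. The divergence is at most the $\chi^2$-divergence, which equals $\mathrm E\,e^{2s\mathrm{Re}\langle\bar x,\bar x'\rangle}-1$. The claim follows from $|\langle\bar x,\bar x'\rangle|\le4\Gamma$.

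For (c), the constant norm gives $\|\bar x\|^2=v-2\mathrm{Re}\langle\bar x,\mu\rangle$. Hence $\mathrm E\big|\|\bar x\|^2-v\big|\le2\sqrt\Gamma\kappa^{1/4}$. Let $\varphi_{\mathbf H}$ be the characteristic function of $\mathbf H\bar x$ given $\mathbf H$. With $q=\|\theta\|^2/4$,

$$\mathrm E|\varphi_{\mathbf H}(\theta)-e^{-qv}|^2=\mathrm E\,e^{-q\|\bar x-\bar x'\|^2}-2e^{-qv}\,\mathrm E\,e^{-q\|\bar x\|^2}+e^{-2qv}.$$

Take any sequence of laws and noise levels with $\kappa\to0$, and pass to a subsequence on which $v\to v_0$ and $\sigma$ converges. The displayed quantity tends to zero, and $\mathrm E\|\mathbf H\bar x\|^2\le M\Gamma$. Thus the conditional law of $\mathbf H\bar x$ converges weakly, in probability, to $\mathcal{CN}(\mathbf 0,v_0\mathbf I_M)$. Lower semicontinuity of mutual information and Fatou's lemma show that the gap in (a) tends to zero. ∎

**2) Removing posterior correlations.** To *freeze* a user is to replace its input by a constant admissible sequence. This is equivalent to revealing that input to the receiver. The next lemma adapts the pinning argument of [23], [24].

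**Lemma 2.** Let $\sigma$ range over $J+1$ values. For each $\sigma$ and each set $\Pi$ of frozen users, let a vector $\boldsymbol\eta(\Pi,\sigma)$ be given, nondecreasing in $\Pi$. Then there is a set $\Pi$ with $|\Pi|\le\sqrt K$ such that, for every $\sigma$,

$$\frac1n\sum_t\mathrm E\kappa_t\le\frac{(J+1)d\Gamma^2}{\sqrt K}.$$

*Proof:* By linear estimation, revealing coordinate $j$ of $x_t$ lowers the expected total posterior variance by at least

$$\sum_{j'}\frac{|(\mathbf C_t)_{j'j}|^2}{(\mathbf C_t)_{jj}}\ge\frac K\Gamma\sum_{j'}|(\mathbf C_t)_{j'j}|^2.$$

Coordinates of zero variance contribute zero. Freezing a uniformly chosen user therefore lowers $\mathrm Ev_t$ by at least $\mathrm E\kappa_t/(d\Gamma)$ on average. The accompanying increase of $\boldsymbol\eta$ can only lower it further.

Freeze $\lceil\sqrt K\rceil$ independently chosen users in succession. Since $0\le v_t\le\Gamma$, the average of $\mathrm E\kappa_t$ over the steps is at most $d\Gamma^2/\sqrt K$. Average over $t$, sum over $\sigma$, and choose a step and a realization that do no worse than the mean. ∎

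**3) The upper bound.** Take $d=1$, $x=u$, $\sigma=1$ and $\Gamma=\max(B,1)$. Fix any $\boldsymbol\eta$, and freeze a set $\Pi$ given by Lemma 2 with $J=0$. Freezing lowers $I(u;\mathbf y\mid\mathbf h)$ by at most $nM\Gamma/\sqrt K$, and it does not raise $\sum_kF_{u_k}$.

By Lemma 1(a), Lemma 1(b) and (3), the $t$-th term of (9) is at most $M\phi(\eta_t)+2Me^{8M\Gamma}\mathrm E\sqrt{\kappa_t}$. Summing over $t$ proves the upper bound in (4).

**4) Concentration of the posterior variance.** We use reverse hypercontractivity, which was applied to converse problems in [25]. Let $0<\rho<1$, and let $(U,U')$ be a pair of either of the following kinds.

- (i) $U$ has independent coordinates in arbitrary probability spaces. $U'$ is obtained by resampling each coordinate independently with probability $\rho$.
- (ii) The coordinate pairs are i.i.d. and jointly Gaussian, with squared correlation at most $1-\rho$.

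Then $\mathrm E[f(U)f'(U')]\ge\|f\|_{\rho/2}\|f'\|_{\rho/2}$ for nonnegative $f$ and $f'$. See [26] for (i) and [27] for (ii). For indicators of two events of probability at least $\beta$, the right side is at least $\beta^{4/\rho}$. Consequently,

$$\Pr(U'\in E)\ge\beta\quad\Longrightarrow\quad\Pr\big\{\Pr(U'\in E\mid U)<\beta^{4/\rho}\big\}<\beta.\tag{10}$$

**Lemma 3.** Let the input be spherical, and fix $t$. Let $O$ be the observation $O_t$ with parameters $(\sigma^2,\boldsymbol\eta)$. Let $O'$ be the one with parameters $(\sigma^2+\varepsilon,\boldsymbol\eta')$, where $\varepsilon>0$, $\sigma^2+\varepsilon\le3$ and $\boldsymbol\eta'\le\boldsymbol\eta$. Write $v,\kappa$ for the posterior quantities under $O$, and $v'$ for the total posterior variance under $O'$.

For each $\delta\in(0,1)$ there are $K_0$ and $\Lambda$, depending only on $(\delta,\varepsilon,\Gamma)$, such that for $K\ge K_0$,

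$$\mathrm E|v'-\mathrm Ev'|\le2(\mathrm Ev'-\mathrm Ev)+32\Gamma\delta+\Lambda(\mathrm E\kappa)^{1/4}.$$

*Proof:* Let $a$ be the least number with $\Pr(v'\le a)\ge\delta$. We will show that a receiver holding $O$ can estimate $x_t$ with mean-square error close to $a$.

Let $\hat x$ be the posterior mean under $O'$. Let $\mathcal A$ be the event that its squared error is at most $a+\delta$. Markov's inequality, conditionally on $O'$, gives

$$\Pr(\mathcal A)\ge\frac{\delta^2}{\Gamma+1}=:2\beta.$$

*Step 1: simulating $O'$.* Starting from $O$, add noise to the observations $\tilde{\mathbf y}$ to reduce $\boldsymbol\eta$ to $\boldsymbol\eta'$. Let $\omega_k$ consist of user $k$'s input, its columns of $\mathbf H_{t'}$ for $t'<t$, and its degraded observations for $t'>t$. The $\omega_k$ are independent. Let $W$ be the noise array in $(\mathbf y_{t'})_{t'<t}$.

Put $\rho=\min(\varepsilon,\delta)/(6\Gamma)$. A *trial* selects each user independently with probability $\rho$, producing a set $\mathcal S$. It draws a fresh $\omega_k'$ for $k\in\mathcal S$, and keeps $\omega_k'=\omega_k$ otherwise. Call $\mathcal S$ *small* if $|\mathcal S|\le2\rho K$. By Chebyshev's inequality, this fails with probability at most $1/(\rho K)$.

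If $\mathcal S$ is small, the receiver discards the old fading vectors and separate observations of the users in $\mathcal S$. It then adds three terms to $(\mathbf y_{t'})_{t'<t}$:

- the signals of the fresh users;
- white Gaussian noise $W_0$ of variance $\varepsilon/2-|\mathcal S|\Gamma/K\ge0$;
- white Gaussian noise $W_2$ of variance $\varepsilon/2$.

Let $W_1$ be the sum of $W$, $W_0$ and the old signals of the users in $\mathcal S$. The input is spherical and the fading is Gaussian. Hence each old signal, given its input, is white Gaussian with variance exactly $\Gamma/K$. It follows that $W_1$ is white Gaussian with variance $\sigma^2+\varepsilon/2$, and is independent of $(\mathcal S,\omega')$. If $\mathcal S$ is not small, define $W_1$ as an independent array with this law, and still draw $W_2$.

The pair $(\omega',W_1+W_2)$ has exactly the law of the system that generates $O'$, so $\mathcal A$ is an event of the trial. When $\mathcal S$ is small, the receiver can compute the simulated $O'$, and it outputs the corresponding $\hat x$. Otherwise it outputs $0$.

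Call the trial *successful* if $\mathcal S$ is small and $\mathcal A$ occurs. Every user block of $\hat x$ has squared norm at most $\Gamma/K$. On success, the output therefore satisfies, for the original input $x_t$,

$$\|x_t-\hat x\|^2\le a+\delta+4\Gamma|\mathcal S|/K\le a+3\delta.\tag{11}$$

*Step 2: success is possible for almost every realization.* Let $\mathcal G$ be the event $\Pr(\mathcal A\mid\omega')\ge\beta$. It has probability at least $\beta$. Put

$$c_1=\beta^{4/\rho},\qquad\beta'=\delta c_1/4,\qquad c_2=(\beta')^{4/\rho}.$$

By (10) in case (i), $\Pr(\mathcal G\mid\omega,W)=\Pr(\mathcal G\mid\omega)\ge c_1$, except with probability $\beta\le\delta$.

The squared correlation between $W_1$ and $W_1+W_2$ is at most $1-\varepsilon/6\le1-\rho$. Apply (10) in case (ii), for each fixed $\omega'$ in $\mathcal G$. This gives

$$\Pr\big\{\mathcal G,\ \Pr(\mathcal A\mid\omega',W_1)<c_2\big\}\le\beta'.$$

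Let $\mathcal B$ be the union of this event and the event that $\mathcal S$ is not small. For $K\ge K_0=1/(\rho\beta')$, we have $\Pr(\mathcal B)\le2\beta'$. By Markov's inequality, $\Pr(\mathcal B\mid\omega,W)\le c_1/2$, except with probability $\delta$.

The array $W_2$ is independent of everything else. So, outside a set of $(\omega,W)$ of probability $2\delta$, a trial succeeds with conditional probability at least $c_1c_2/2$.

Run $T=\lceil2\ln(1/\delta)/(c_1c_2)\rceil$ conditionally independent trials, with outputs $\hat x_1,\dots,\hat x_T$. At least one succeeds, except with probability $3\delta$. Every squared error is at most $4\Gamma$, so (11) gives

$$\mathrm E\min_j\|x_t-\hat x_j\|^2\le a+15\Gamma\delta.\tag{12}$$

*Step 3: a short list cannot beat the posterior mean.* The outputs are functions of $O$ and of randomness independent of $(x,O)$. Let $\mu=\mathrm E[x_t\mid O]$. Since $\|x_t\|^2=\Gamma$,

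$$\|x_t-\hat x_j\|^2=v+\|\mu-\hat x_j\|^2-2\mathrm{Re}\langle x_t-\mu,\hat x_j\rangle.$$

Moreover, $\mathrm E|\langle x_t-\mu,\hat x_j\rangle|\le\sqrt\Gamma(\mathrm E\kappa)^{1/4}$. Combining these facts with (12) yields

$$\mathrm Ev\le a+15\Gamma\delta+2T\sqrt\Gamma(\mathrm E\kappa)^{1/4}.$$

Finally, $\Pr(v'<a)\le\delta$, and so

$$\mathrm E|v'-\mathrm Ev'|=2\mathrm E(\mathrm Ev'-v')^+\le2(\mathrm Ev'-a)^++2\Gamma\delta.$$

Since $\mathrm Ev'\ge\mathrm Ev$, the lemma follows with $\Lambda=4T\sqrt\Gamma$. ∎

**5) The lower bound.** Fix $\alpha,\delta\in(0,1)$, $\Gamma\ge\max(B,1)$ and an integer $J\ge1$. Make the input spherical by setting

$$x_{k,t}=\Big(u_{k,t},\ \sqrt{\Gamma/K-|u_{k,t}|^2}\Big).$$

The second coordinate is within $B/\sqrt{\Gamma K}$ of a constant. Use the noise levels $\sigma_j^2=1+\alpha(1+j/J)$, for $j=0,\dots,J$.

The output for $x$ is the sum of two terms. One is the original output for $u$. The other is the signal of the second coordinates plus noise of variance at least $\alpha$. The two terms are conditionally independent given the input and the fading. Therefore, at every level and with any users frozen,

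$$I(x;\mathbf y\mid\mathbf H)\le I(u;\mathbf y\mid\mathbf h)+nM\ln\Big(1+\frac{B^2}{\alpha\Gamma}\Big).\tag{13}$$

We choose $\boldsymbol\eta$ adaptively, following the idea of [28]. For each frozen set and noise level, define

$$\eta_t=\frac1{\sigma^2+\mathrm Ev_t},\qquad t=n,n-1,\dots,1.$$

This is well defined because $v_t$ involves only $\eta_{t'}$ with $t'>t$. By backward induction, freezing more users or lowering $\sigma$ cannot raise any $\mathrm Ev_t$, and cannot lower any $\eta_t$.

Lemma 2 thus provides a frozen set for which $\frac1n\sum_t\mathrm E\kappa_t=o(1)$ at all $J+1$ levels. Here and below, $o(1)$ refers to $K\to\infty$ and is uniform in $n$ and in the input.

Apply Lemma 3 to consecutive levels, with $\varepsilon=\alpha/J$. For each $t$, the differences $\mathrm Ev_t'-\mathrm Ev_t$ telescope to at most $\Gamma$. Hence, at some level,

$$\frac1n\sum_t\mathrm E|v_t-\mathrm Ev_t|\le\frac{2\Gamma}J+32\Gamma\delta+o(1).\tag{14}$$

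At this level, Lemma 1(b) and Lemma 1(c) bound the $t$-th term of (9) from below by

$$M\,\mathrm E\ln(1+v_t/\sigma^2)-M\eta_t\mathrm Ev_t-\mathrm E\Delta(\kappa_t)\ \ge\ M\phi(\sigma^2\eta_t)-M\,\mathrm E|v_t-\mathrm Ev_t|-\mathrm E\Delta(\kappa_t).\tag{15}$$

It remains to return to $u$. Each unfrozen user has $F_{x_k}\ge F_{u_k}$. The frozen users contribute at most $nMB/\sqrt K$ to $\sum_kF_{u_k}(M\boldsymbol\eta)$. By (F1), replacing $\boldsymbol\eta$ by $\sigma^2\boldsymbol\eta\in(0,1]^n$ raises this sum by at most $2\alpha nMB$.

Combining (9) and (13)–(15), $I(u;\mathbf y\mid\mathbf h)$ is at least the minimum in (4), less

$$nM\Big[\ln\Big(1+\frac{B^2}{\alpha\Gamma}\Big)+2\alpha B+\frac{2\Gamma}J+32\Gamma\delta+o(1)\Big].$$

Choose $\alpha$ small, then $\Gamma$ large, then $J$ large and $\delta$ small, and finally $K$ large. This proves Theorem 1. ∎

### B. Proof of Theorem 2: Converse

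Consider codes with vanishing error probability. Let $X_k$ be the transmitted sequence of user $k$, after the cyclic shift if there is one. Put $F_i=\sum_{k\in\mathcal K_i}F_{X_k}$.

Let $\mathcal I_l$ be the mutual information between all the inputs and the output of BS $l$, given the fading. Let $\mathcal I_l'$ be the same quantity, conditioned also on the inputs of cell $l$. Fano's inequality gives

$$n\sum_{i:\,b(i)=l}R_i\le\mathcal I_l-\mathcal I_l'+o(n).\tag{16}$$

This also holds without synchronism, since the offsets have entropy $GK\ln n=o(n)$.

Theorem 1 applies to both $\mathcal I_l$ and $\mathcal I_l'$. Use $GK$ users, $u_k=\sqrt{g_{li}}X_k$ and $B=G\max_{l,i}g_{li}A_i$. For $\mathcal I_l'$, set the inputs of cell $l$ to zero.

**1) Constructing a profile.** Let $\boldsymbol\eta^l$ minimize

$$\Psi_l(\boldsymbol\eta)=\sum_{i:\,b(i)\ne l}F_i(Mg_{li}\boldsymbol\eta)+M\sum_t\phi(\eta_t)$$

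over $(0,1]^n$. A minimizer exists because $\phi(\eta)\to\infty$ as $\eta\to0$.

Let $Q$ be uniform on $\{1,\dots,n\}$. For $l\ne b(i)$, take the tangent plane of $F_i$ at $\mathbf s=Mg_{li}\boldsymbol\eta^l$:

$$m_{li}(t)=\frac{\partial F_i}{\partial s_t}(\mathbf s),\qquad nr_{li}=F_i(\mathbf s)-\sum_ts_tm_{li}(t).$$

Define the cut $0$ in the same way at $\mathbf s=\mathbf 0$. Set $m_{b(i)i}=0$ and $r_{b(i)i}=R_i$. Without synchronism, increase $r_{b(i)i}$ by $(K/n)\ln n$, which vanishes as $n\to\infty$.

We have $F_i\le nr_{b(i)i}$, since mutual information is at most the input entropy. Together with (F2), this gives, for every cut $c$ and every $\mathbf s$,

$$F_i(\mathbf s)\le nr_{ci}+\sum_ts_tm_{ci}(t).\tag{17}$$

Taking $\mathbf s=\mathbf 0$ shows that $r_{ci}\ge0$. The other conditions in (5) follow from (F1), (2) and $F_i\le nr_{b(i)i}$.

**2) Verifying (6).** The first-order condition for $\boldsymbol\eta^l$ is

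$$\eta_t^l=\frac1{1+\sum_ig_{li}m_{li}(t)}.$$

It also holds when $\eta_t^l=1$, because the partial derivative of $\Psi_l$ there is nonnegative and must then vanish. By (3) and Theorem 1,

$$\frac{\mathcal I_l'}n\ge\sum_{i:\,b(i)\ne l}r_{li}+M\,\mathrm E\ln\Big(1+\sum_ig_{li}m_{li}\Big)-\epsilon_{GK}.\tag{18}$$

For arbitrary cuts $c_i$, substitute (17) into Theorem 1 and minimize using (3). This gives

$$\frac{\mathcal I_l}n\le\sum_ir_{c_ii}+M\,\mathrm E\ln\Big(1+\sum_ig_{li}m_{c_ii}\Big)+\epsilon_{GK}.\tag{19}$$

Equations (16), (18) and (19) give (6), with an error of $2\epsilon_{GK}$ plus a term that vanishes as $n\to\infty$.

Reduce the alphabet of $Q$ by Carathéodory's theorem. Then take subsequential limits, first in $n$ and then in $K$. The limit lies in $\mathcal R_{\rm out}$. These operations preserve nestedness, since there are only finitely many orders.

**3) Nestedness in part 2.** If $g_{li}=0$ and $l\ne b(i)$, the cut $l$ of group $i$ equals its cut $0$. Each group therefore has at most one cut other than the two extreme ones. By (5), the profile is nested.

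**4) Nestedness in part 3.** Without synchronism, each $X_k$ has a law invariant under cyclic shifts. So $\Psi_l$ is shift-invariant, and by (F1) it is submodular.

The coordinatewise maximum of two minimizers of a submodular function is again a minimizer. Taking the maximum over all cyclic shifts of $\boldsymbol\eta^l$, we may assume that $\boldsymbol\eta^l$ is constant. By symmetry, every $m_{ci}(t)$ is then constant in $t$.

All cuts of group $i$ other than $b(i)$ are now tangents to one concave function, $s\mapsto F_i(s,\dots,s)/n$. As the point of tangency moves to the right, the slope decreases and the intercept increases. The profile is therefore nested, with $Q$ constant. ∎

### C. Proof of Theorem 2: Achievability

Fix a nested profile defining a point of $\mathcal R_{\rm in}$. Assign $\lfloor n\Pr(Q=q)\rfloor$ symbol times to each value $q$, and leave the remaining times silent.

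**1) Codebooks.** List the cuts of group $i$ in order as $c^0=0,c^1,\dots,c^L=b(i)$. Each user of the group splits its message into $L$ layers, where layer $j$ has rate $(r_{c^ji}-r_{c^{j-1}i})/K$.

Independently for each user and each time assigned to $q$, draw a label $j$ with probability

$$\frac{m_{c^{j-1}i}(q)-m_{c^ji}(q)}{m_{0i}(q)}.$$

A symbol with label $j$ equals $\pm\sqrt{m_{0i}(q)/K}$. Its sign is drawn uniformly and independently for each value of the first $j$ message layers. If $m_{0i}(q)=0$, the user is silent. The labels and signs are part of the codebook, and (2) holds.

**2) Decoding.** BS $l$ uses joint typicality to decode each user's layers up to cut $l$. Let $\mathbf c$ assign to each user $k\in\mathcal K_i$ a cut $c_k\preceq_il$, and let $\mathbf l$ assign cut $l$ to every user. Put

$$\varrho(\mathbf c)=\frac1K\sum_i\sum_{k\in\mathcal K_i}(r_{li}-r_{c_ki}).$$

Let $\mathcal J(\mathbf c)$ be the single-letter mutual information between the inputs and $\mathbf y_l$, given $Q$, the fading, the labels, and each user's layer signals up to its cut $c_k$.

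Consider the error event in which user $k$'s first wrong layer is the one after $c_k$, with no error for that user if $c_k=l$. It involves at most $e^{n\varrho(\mathbf c)}$ competitors. By the packing lemma [29], decoding is reliable if

$$\varrho(\mathbf c)<\mathcal J(\mathbf c)-\mathcal J(\mathbf l)\quad\text{whenever }\varrho(\mathbf c)>0.\tag{20}$$

**3) Equal cuts within each group.** Suppose that $\mathbf c$ gives the same cut $c_i$ to all users of group $i$. Given $Q$, the fading and the labels, the unrevealed signal is a sum of independent terms. As $K\to\infty$, the law of large numbers and Lindeberg's theorem show that its law converges to $\mathcal{CN}(\mathbf 0,\sum_ig_{li}m_{c_ii}(Q)\mathbf I_M)$. Lower semicontinuity and the Gaussian entropy bound then give

$$\mathcal J(\mathbf c)\to M\,\mathrm E\ln\Big(1+\sum_ig_{li}m_{c_ii}\Big).$$

There are finitely many such $\mathbf c$, and $\mathcal J(\mathbf c)\ge\mathcal J(\mathbf l)$ always. By (6), for every $\delta>0$ and all large $K$, they all satisfy

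$$(1-\delta)\varrho(\mathbf c)\le\mathcal J(\mathbf c)-\mathcal J(\mathbf l).\tag{21}$$

**4) General cuts.** Adding an independent summand $V$ to a noisy sum $W$ raises its entropy by $I(V;V+W)$. This increment decreases when $W$ gains further independent summands. Hence $\mathcal J$ is submodular on the product of the users' chains of cuts. Both $\mathcal J$ and $\varrho$ are invariant under permutations within groups.

Given any $\mathbf c$, permute its entries uniformly at random within each group. Among all couplings with given marginals, the comonotone coupling minimizes the expectation of a submodular function (Lorentz's inequality [30]). Here that coupling gives all users of a group the same cut. It also preserves the expectation of the additive function $\varrho$. Averaging (21) over this coupling therefore proves (21) for every $\mathbf c$.

Scaling all layer rates by $1-2\delta$ now ensures (20). Thus $(1-2\delta)(R_1,\dots,R_G)\in\mathcal C_K$ for all large $K$. If $Q$ is constant, the ensemble is i.i.d. in time, so the same analysis holds with cyclic offsets known to the BSs.

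Together with Appendix B and compactness, this proves Theorem 2. ∎
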